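# The Modulo Radon Transform Beyond Band-Limited Images: Sharp Sampling and Stability Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Modulo Radon Transform (MRT) records tomographic projections modulo $2\lambda$, so that the detector never saturates. Existing guarantees for sampled MRT data need band-limited projections, which a compactly supported object never has. We determine what can be recovered without this assumption. First, the MRT is injective on $L^1\cap L^p$ if and only if $p\ge2$. Second, for images of any Sobolev smoothness $\alpha>0$ and detector cells of width $T$, we find the exact order of the threshold $\lambda$ below which every method fails. It is $T^{\gamma(\alpha)}$ with $\gamma(\alpha)=\min\{2\alpha-\lfloor\alpha\rfloor,\lfloor\alpha\rfloor+1\}$, with a logarithmic correction at integer $\alpha$. Third, in the range $\alpha<1/2$ that admits edges, folding multiplies the classical worst-case error at noise level $\delta$ by a factor of exact order $\sqrt{\lambda^{-1}\log(1/\delta)}$. A linear-time unfolding followed by filtered back projection attains this error. Finally, for fixed $\lambda$ and Gaussian noise of any variance, folding does not change the minimax rate.

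## 1. Introduction

### 1.1 A Brief History of the Modulo Radon Transform

A detector of fixed dynamic range clips large projection values. Unlimited Sampling (US) [4] avoids this by folding the signal with
$$\mathscr M_\lambda(t)=t-2\lambda\left\lfloor\frac{t+\lambda}{2\lambda}\right\rfloor .$$
Beckmann, Bhandari and Krahmer [1] brought the idea to tomography by introducing $\mathscr R^\lambda f=\mathscr M_\lambda(\mathcal Rf)$, where $\mathcal R$ is the planar Radon transform. They proved injectivity when the projections are continuous and vanish at infinity. For band-limited projections they proved that US followed by Filtered Back Projection (FBP) succeeds at a sampling rate independent of $\lambda$.

### 1.2 Towards High-Dynamic-Range Tomography of General Images

**Limitations of the Band-Limited Model.** For compactly supported objects, the guarantees of [1] require an ideal low-pass filter before the fold. A detector cell that simply integrates over its width is no such filter. Non-band-limited models, noise, sample sizes and the trade-off between sampling rate and dynamic range are all posed as problems in [1]. That paper also singles out $H^\alpha$ with $\alpha<1/2$ as the model for medical images.

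**Recent Advances.** For band-limited signals, any rate above the Nyquist rate suffices [5, 6], and this carries over to the MRT [2]. Stability in that setting is studied in [7, 8]. The closest work to ours is by Beckmann and Dittert [3]. They prove an inversion formula without band limitation, for continuous data and $\mathcal Rf\in C^2$, and leave guarantees for discrete data open. Outside tomography, there are sufficient conditions for unfolding Lipschitz signals [9] and splines [10], and error rates for Hölder functions under random noise [11].

**Our Approach.** Let $B$ be the closed unit disk. For $\alpha>0$ we consider the real-valued images
$$\mathcal X_\alpha=\{f\in H^\alpha(\mathbb R^2):\ \operatorname{supp}f\subseteq B,\ \|f\|_\alpha\le1,\ \|\mathcal Rf\|_\infty\le1\}.$$
We take $0<\lambda\le1/2$, so that $1/\lambda$ is the factor by which the dynamic range is compressed.

Let $K\ge3$ and $M\ge3K$ be integers, and put $T=1/K$, $I_k=[kT,(k+1)T)$ and $\theta_m=m\pi/M$. The data are
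$$y_m[k]=\mathscr M_\lambda\big(p_m[k]+e_m[k]\big),\qquad p_m[k]=\frac1T\int_{I_k}\mathcal R_{\theta_m}f(t)\,dt,\tag{1.1}$$
for $0\le m<M$ and $-K\le k<K$, where $e$ is noise. Let $E_\alpha(T,M,\lambda)$ be the infimum, over all reconstruction maps, of the worst $L^2$-error on $\mathcal X_\alpha$ when $e=0$.

**Theorem 1.1 (Sampling theorem).** *For $\alpha>0$ set*
$$\gamma(\alpha)=\min\{2\alpha-\lfloor\alpha\rfloor,\ \lfloor\alpha\rfloor+1\},\qquad
\lambda_\alpha(T)=\begin{cases}T^{\gamma(\alpha)},&\alpha\notin\mathbb N,\\ T^\alpha/\log(1/T),&\alpha\in\mathbb N.\end{cases}$$
*Along any sequence of parameters with $T\to0$,*
$$E_\alpha(T,M,\lambda)\to0\quad\Longleftrightarrow\quad\lambda/\lambda_\alpha(T)\to\infty .$$

The exponent $\gamma$ equals $2\alpha$ on $(0,\frac12]$, then $1$ on $[\frac12,1]$, then $2\alpha-1$ on $[1,\frac32]$, then $2$ on $[\frac32,2]$, and so on. Thus the dynamic range is not unlimited for such images, and on every second half-interval additional smoothness does not improve its order. Below the threshold, even exact data at all angles do not help.

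### 1.3 Scope and Organization of this Paper

Section 2 establishes the sharp injectivity range (Theorem 2.2) and the negative half of Theorem 1.1. Section 3 proves the positive half and treats worst-case and random noise (Theorems 3.5 and 3.6). Section 4 shows that the worst-case bound is optimal for $\alpha<1/2$ (Theorem 4.1) and finds the stability exponents for $\alpha\ge1/2$ (Theorem 4.2).

## 2. The Modulo Radon Transform on Sobolev Spaces

Throughout, $s=\alpha+\frac12$ and $\boldsymbol\theta=(\cos\theta,\sin\theta)$. Constants in $\lesssim$ and $\asymp$ depend only on $\alpha$ unless stated otherwise. Note that $|\mathscr M_\lambda(t)|=\operatorname{dist}(t,2\lambda\mathbb Z)$.

With $\hat f(\xi)=\int f(x)\mathrm e^{-ix\cdot\xi}dx$, the Fourier Slice Theorem reads $\widehat{\mathcal R_\theta f}(\omega)=\hat f(\omega\boldsymbol\theta)$. Hence
$$\|f\|_\alpha^2=\frac1{4\pi^2}\int_0^\pi\!\!\int_{\mathbb R}(1+\omega^2)^\alpha|\omega|\,|\widehat{\mathcal R_\theta f}(\omega)|^2\,d\omega\,d\theta,\tag{2.1}$$
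where any angular interval of length $\pi$ may be used.

We extend sequences by zero outside $-K\le k<K$ and identify them with step functions on the cells $I_k$. We write $\Delta a[k]=a[k]-a[k-1]$ and $\operatorname{av}_m=M^{-1}\sum_m$. For a family $g=(g_m)$ of functions on $\mathbb R$, put
$$\|g\|_D^2=\operatorname{av}_m\|g_m\|_{L^2}^2,\qquad [g]_\Omega^2=\operatorname{av}_m\int_{-\Omega}^\Omega|\omega||\hat g_m(\omega)|^2d\omega\le2\pi\Omega\|g\|_D^2 .$$
In these expressions $\mathcal Rf$ means $(\mathcal R_{\theta_m}f)_m$. Cell averages are continuous in $\theta$, so $|p_m[k]|\le1$ for $f\in\mathcal X_\alpha$.

### 2.1 Mapping Properties

We pass to finitely many angles by Gallagher's proof of the large sieve [12].

**Lemma 2.1.** *Let $\alpha\ge0$ and let $f\in H^\alpha$ be supported in $B$. For every $M\ge1$,*
$$\operatorname{av}_m\int_{\mathbb R}\frac{(1+\omega^2)^s}{1+|\omega|/M}\,|\hat f(\omega\boldsymbol\theta_m)|^2d\omega\lesssim\|f\|_\alpha^2 .$$

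*Proof.* For $h\in C^1$ we have
$$|h(\theta_m)|^2\le\int_{\theta_m}^{\theta_{m+1}}\Big(\frac M\pi|h|^2+2|hh'|\Big)d\theta .$$
Taking $h(\theta)=\hat f(\omega\boldsymbol\theta)$ gives
$$\operatorname{av}_m|\hat f(\omega\boldsymbol\theta_m)|^2\lesssim\Big(1+\frac{|\omega|}M\Big)\int_0^\pi\big(|\hat f|^2+|\nabla\hat f|^2\big)(\omega\boldsymbol\theta)\,d\theta .$$
The components of $\nabla\hat f$ are the transforms of $-ix_jf$, and $\|x_jf\|_\alpha\lesssim\|f\|_\alpha$ by the support condition. Use (2.1) for $|\omega|\ge1$ and $|\hat f|\lesssim\|f\|_{L^2}$ for $|\omega|\le1$. ∎

Let $M\ge1/T$ and $\frac12\le\sigma\le s$. Since $\min(1,x)^{2\sigma}(1+x)\le2x^{2\sigma}$, the lemma yields
$$\operatorname{av}_m\int\min(1,T|\omega|)^{2\sigma}|\hat f(\omega\boldsymbol\theta_m)|^2d\omega\lesssim T^{2\sigma}\|f\|_\alpha^2.\tag{2.2}$$
Cell averaging is an $L^2$-contraction. Also, a function $g$ differs from its cell averages by at most $\sup_{0\le r\le T}\|g(\cdot+r)-g\|_{L^2}$ in $L^2$. Plancherel's theorem and (2.2) therefore give, for fixed $N\ge1$,
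$$\|\Delta^Np\|_D\lesssim T^{\min(s,N)}\|f\|_\alpha,\qquad\|\mathcal Rf-p\|_D\lesssim T^{\min(s,1)}\|f\|_\alpha.\tag{2.3}$$

### 2.2 Injectivity

No continuity of the projections is needed for uniqueness. The reason is the known fact that integer-valued functions in $H^{1/2}$ are constant [13], whose short proof we include.

**Theorem 2.2.** *Let $\lambda>0$ and $1\le p\le\infty$. Then $\mathscr R^\lambda$ is injective on $L^1(\mathbb R^2)\cap L^p(\mathbb R^2)$ if and only if $p\ge2$.*

*Proof.* Let $p\ge2$, so that $L^1\cap L^p\subset L^2$, and suppose $\mathscr R^\lambda f=\mathscr R^\lambda g$. For almost every $\theta$, the function $u=\mathcal R_\theta(f-g)\in L^1$ takes values in $2\lambda\mathbb Z$. By (2.1), for almost every $\theta$ it also satisfies
$$\int_0^\infty\|u(\cdot+r)-u\|_{L^2}^2\,\frac{dr}{r^2}\asymp\int|\omega||\hat u|^2d\omega<\infty .$$
Choose $R$ such that $\|u(\cdot+r)-u\|_{L^1}\ge\|u\|_{L^1}$ for all $r\ge R$. For $r\le R$, the triangle inequality over $\lceil R/r\rceil$ shifts gives
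$$\|u(\cdot+r)-u\|_{L^2}^2\ge2\lambda\|u(\cdot+r)-u\|_{L^1}\ge\frac{\lambda r}R\|u\|_{L^1}.$$
The integral above can thus be finite only if $u=0$. Hence $f=g$.

For $p<2$, take the classical example $f(x)=\frac{2\lambda}\pi(1-|x|^2)^{-1/2}\mathbf 1_B(x)\in L^1\cap L^p$. It has $\mathcal R_\theta f=2\lambda\mathbf 1_{(-1,1)}$, so $\mathscr R^\lambda f=0$. ∎

### 2.3 Loss of Identifiability below the Critical Threshold

**Theorem 2.3.** *Let $\alpha>0$ and $L\ge1$. There is $c_L>0$ such that, for all sufficiently small $T$ and all $\lambda\le L\lambda_\alpha(T)$, some radial $f\in\mathcal X_\alpha$ with $\|f\|_{L^2}\ge c_L$ has all its cell averages in $2\lambda\mathbb Z$.*

Such an $f$ has the same data as the zero image at every angle. The proof rests on splines with many knots and integer cell averages.

We use two properties of $D_n(x)=\sum_{j=0}^{n-1}\mathrm e^{-ijx}$:
$$|D_n(x)|\lesssim\frac n{1+n|x|}\quad(|x|\le\pi),\qquad\int_{|x|>\pi}W|D_n|^2\lesssim n\int_{|x|>\pi}W.\tag{2.4}$$
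The second holds for even weights satisfying $W(x)\asymp W(x')$ whenever $0<x\le x'\le3x$, because $|D_n|^2$ has mean $n$ over each period.

**Lemma 2.4.** *Let $N,n,d\ge1$ be integers with $s<N+\frac12$ and $\ell:=ndT\le1/(4N+4)$. Put $a=\lambda n(nd)^{N-1}$. There is a radial $f$ supported in $B$, with all cell averages in $2\lambda\mathbb Z$, such that $\|\mathcal Rf\|_\infty\lesssim a$, $\|f\|_{L^2}\gtrsim a\ell$ and*
$$\|f\|_\alpha^2\lesssim a^2\ell^{-2\alpha}+\lambda^2nT^{-2\alpha}\int_{\pi/d}^\infty\frac{x^{2s-2N}}{(1+x)^4}\,dx .$$
*The constants depend on $\alpha$ and $N$.*

*Proof.* Let $\chi$ be smooth with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$, and put $\Psi=(\chi t^N)'$. Then $\int_k^{k+1}\Psi=(k+1)_+^N-k_+^N$ is an integer for every $k\in\mathbb Z$. The function $\psi=\Psi^{(N)}$ is supported in $[0,1]$ and has integral $N!$.

Let $b=\mathbf 1_{[0,nd]}$. The convolution $b^{*N}*\psi$ is the $N$th difference of $\Psi$ with step $nd$, so it too has integer integrals over unit cells. Hence
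$$v_0(t)=2\lambda\sum_{j=0}^{n-1}(b^{*N}*\psi)(t/T-jd)$$
has cell averages in $2\lambda\mathbb Z$. It is supported in $[0,\frac14]$, with $\|v_0\|_\infty\lesssim a$ and $\int v_0=2N!\,a\ell$.

Put $v(t)=v_0(|t|-\lceil K/2\rceil T)$, which is smooth, even and supported in $\frac12\le|t|<1$. By Abel's inversion formula,
$$f(x)=-\frac1\pi\int_{|x|}^\infty\frac{v'(t)}{\sqrt{t^2-|x|^2}}\,dt\tag{2.5}$$
is supported in $B$ and satisfies $\mathcal R_\theta f=v$ for all $\theta$. In particular $\|f\|_{L^2}\gtrsim\int f=\int v\gtrsim a\ell$.

It remains to bound $\|f\|_\alpha^2\lesssim\int(1+\omega^2)^s|\hat v_0|^2$, where
$$\hat v_0(\omega)=2\lambda T\,\hat b(T\omega)^N\,\hat\psi(T\omega)\,D_n(dT\omega).$$
For $|\omega|\le\pi/(dT)$, (2.4) gives $|\hat v_0|\lesssim a\ell(1+\ell|\omega|)^{-N-1}$. This contributes $O(a^2\ell^{1-2s})$, because $s<N+\frac12$. For the other frequencies put $x=T\omega$. Then
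$$|\hat v_0|\lesssim\lambda T|x|^{-N}(1+|x|)^{-2}|D_n(dx)|,$$
and the second part of (2.4) gives the second term. ∎

*Proof of Theorem 2.3.* Replacing $\lambda$ by an integer multiple only strengthens the claim. We may therefore assume $\frac L2\lambda_\alpha(T)\le\lambda\le L\lambda_\alpha(T)$. Let $N=\lfloor\alpha\rfloor+1$.

*Case 1: $N-1\le\alpha\le N-\frac12$.* Put $\Lambda=\log(1/T)$ if $\alpha$ is an integer and $\Lambda=1$ otherwise. Then $\lambda_\alpha(T)=T^{2s-N}/\Lambda$, and the integral in Lemma 2.4 is $O(\Lambda)$. For a small constant $c>0$ choose
$$n=\left\lfloor\frac{cT^{2\alpha}}{\lambda^2\Lambda}\right\rfloor\asymp\frac{c\Lambda}{L^2}\,T^{2N-2s-1}.$$
Here $n\to\infty$ as $T\to0$, while $n\lesssim c/T$. So we can choose $d\ge1$ with $\ell\in[\frac1{8N+8},\frac1{4N+4}]$, and then $a\asymp\lambda nT^{1-N}\asymp c/L$. The lemma gives
$$\|\mathcal Rf\|_\infty\lesssim c,\qquad\|f\|_\alpha^2\lesssim c,\qquad\|f\|_{L^2}\gtrsim c/L .$$
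For small $c$ we have $f\in\mathcal X_\alpha$.

*Case 2: $N-\frac12<\alpha<N$.* Now $\lambda_\alpha(T)=T^N$. Apply the lemma with order $N+1$ and $n=1$, so that $a=\lambda d^N\asymp L\ell^N$. The integral is $O(d^{2N+1-2s})$, and therefore
$$\|f\|_\alpha^2\lesssim a^2\ell^{-2\alpha}\asymp L^2\ell^{2(N-\alpha)}.$$
Choose $d$ so that $\ell$ is comparable to a sufficiently small constant depending on $L$. Then $f\in\mathcal X_\alpha$ and $\|f\|_{L^2}\gtrsim L\ell^{N+1}$. ∎

**Remark 2.5.** For $\alpha>\frac14$ we may also require $\|f\|_\infty\le1$. Indeed, (2.5) gives $|f(x)|\lesssim\int|v'(t)|\,|t-|x||^{-1/2}dt$. If the order is at least two, then $|v'|\lesssim a/\ell$, so $\|f\|_\infty\lesssim a\ell^{-1/2}$, which is small in both cases. If the order is one, $v'$ consists of $O(n)$ spikes of mass $O(\lambda)$, width $T$ and spacing comparable to $1/n$. Then $\|f\|_\infty\lesssim\lambda T^{-1/2}+\lambda n\lesssim LT^{2\alpha-1/2}+c$.

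## 3. Reconstruction Schemes

### 3.1 Saturated US-FBP

For $1\le\Omega\le M/3$, FBP with the Ram-Lak filter is
$$\mathcal B_\Omega q(x)=\frac{\mathbf 1_B(x)}{4\pi}\operatorname{av}_m\int_{-\Omega}^\Omega|\omega|\,\hat q_m(\omega)\,\mathrm e^{i\omega x\cdot\boldsymbol\theta_m}d\omega .$$

**Algorithm 1.** *Input:* data $y$, an order $N$, a bandwidth $\Omega$.

1. For each $m$, set $q_m[k]=0$ for $k<-K$ and for $k\ge K$.
2. For $k=-K,\dots,K-1$, compute the prediction $P=\sum_{j=1}^N(-1)^{j+1}\binom Njq_m[k-j]$. Let $q_m[k]$ be the point of $(y_m[k]+2\lambda\mathbb Z)\cap[-2,2]$ nearest to $P+\mathscr M_\lambda(y_m[k]-P)$.

*Output:* $\mathcal B_\Omega q$.

The unfolding takes $O(NKM)$ operations. Without the restriction to $[-2,2]$, it is the finite-difference method of [1, 4], which for $N=1$ is Itoh's unwrapping [14]. The new element is the analysis: the unfolding is allowed to make mistakes, and we count and weigh them.

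The first lemma is an estimate of classical type; compare [15, 16].

**Lemma 3.1.** *If $f\in H^\alpha$ is supported in $B$, then*
$$\|\mathcal B_\Omega q-f\|_{L^2}\lesssim\Omega^{-\alpha}\|f\|_\alpha+[q-\mathcal Rf]_\Omega .$$

*Proof.* Let $g\in L^2(B)$. By Cauchy–Schwarz and Lemma 2.1 with $\alpha=0$,
$$|\langle\mathcal B_\Omega h,g\rangle|\le[h]_\Omega[\mathcal Rg]_\Omega\lesssim[h]_\Omega\|g\|_{L^2}.$$
It therefore suffices to treat $q=\mathcal Rf$. For $x\in B$,
$$\mathcal B_\Omega\mathcal Rf(x)=\frac1{4\pi}\int_{-\Omega}^\Omega|\omega|\int_Bf(x')\operatorname{av}_m\cos\big(\omega(x-x')\cdot\boldsymbol\theta_m\big)\,dx'\,d\omega .$$
On the Taylor polynomial of the cosine of degree $2M-2$, the average over $m$ equals the mean over $[0,\pi)$. The remainder is at most $(2\Omega)^{2M}/(2M)!\le(\mathrm e/3)^{2M}$.

Replacing the average by the mean thus costs $O(\Omega^2(\mathrm e/3)^{2M}\|f\|_{L^1})=O(\Omega^{-\alpha}\|f\|_\alpha)$. The result is the ideal low-pass approximation of $f$, whose error is at most $\Omega^{-\alpha}\|f\|_\alpha$. ∎

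Now fix one angle and suppose that $y=\mathscr M_\lambda(x)$ for a sequence $x$. Put
$$z=q-x,\qquad\zeta=\mathscr M_\lambda(\Delta^Nx)-\Delta^Nx,\qquad V=\sum_{k=-K}^{K-1}|\zeta[k]| .$$

**Lemma 3.2.**

(i) *If $x=x'+x''$ with $|\Delta^Nx''|\le\lambda/2$, then $V\le8\|\Delta^Nx'\|_{L^2}^2/(\lambda T)$.*

(ii) *If $|x|\le\frac32$, then $\|z\|_\infty\le7(2K)^{N-1}V$.*

(iii) *If $N=1$ and $|x|\le2$, then $\int_{-\Omega}^\Omega|\omega||\hat z|^2d\omega\lesssim V\log(2\Omega)$.*

*Proof.* (i) Where $\zeta\ne0$ we have $|\Delta^Nx|\ge\lambda$, and so $|\Delta^Nx'|\ge\lambda/2$. There $|\zeta|\le|\Delta^Nx'|+\frac32\lambda\le8|\Delta^Nx'|^2/\lambda$.

(ii) Without the restriction to $[-2,2]$, the recursion gives $\Delta^Nq=\mathscr M_\lambda(\Delta^Nx)$. Its error $z^\circ$ then solves $\Delta^Nz^\circ=\zeta$ with zero initial values, so $\|z^\circ\|_\infty\le(2K)^{N-1}V$. If $\|z^\circ\|_\infty\le\frac12$, the restriction is never active and $z=z^\circ$. Otherwise $|z|\le\frac72\le7\|z^\circ\|_\infty$.

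(iii) The unrestricted candidate for $q[k]$ is $x[k]+z[k-1]+\zeta[k]$. Since $x[k]$ is itself admissible, $z[k]$ lies between $0$ and $z[k-1]+\zeta[k]$. Put $c_k=|z[k-1]+\zeta[k]|-|z[k]|\ge0$. Summation gives
$$|z[k]|+\sum_{j\le k}c_j\le V,\qquad\text{and moreover}\qquad|\Delta z[k]|\le|\zeta[k]|+c_k .$$
So the total variation of $z$, including its last jump to zero, is at most $2V$. Also $\|z\|_\infty\le\min(4,V)$.

It follows that $\|z(\cdot+r)-z\|_{L^2}^2\le16rV$ for $r>0$. Taking $r=1/R$ and using Plancherel's theorem,
$$\int_{R\le|\omega|\le2R}|\omega||\hat z|^2d\omega\lesssim V .$$
For $|\omega|\le1$ we have $|\hat z|^2\le4\|z\|_\infty^2\le16V$. Sum over dyadic $R\le\Omega$. ∎

### 3.2 Recovery above the Critical Threshold

The following guarantee tolerates bounded noise, such as quantization error.

**Theorem 3.3.** *Let $f\in\mathcal X_\alpha$, $N=\lfloor\alpha\rfloor+1$ and $|e|\le2^{-N-1}\lambda$. Suppose that $\eta\le1$ satisfies*
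$$\eta^2\ge\|e\|_D^2+T+T^{\gamma(\alpha)}/\lambda .$$
*Then Algorithm 1 with $\Omega=\eta^{-1/s}$ has $L^2$-error $O(\eta^{\alpha/s})$.*

*Proof.* Note that $1\le\Omega\le1/T$. Apply Lemma 3.2(i) and (ii) with $x'=p$ and $x''=e$. By (2.3),
$$\operatorname{av}_m\|z_m\|_\infty\lesssim\frac{T^{1-N}\,T^{2\min(s,N)}}{\lambda T}=\frac{T^{\min(2s-N,\,N)}}\lambda=\frac{T^{\gamma(\alpha)}}\lambda .$$
Since $|z|\le4$, the same bound holds for $\|z\|_D^2$. Now $q-\mathcal Rf=z+e+(p-\mathcal Rf)$, so $\|q-\mathcal Rf\|_D\lesssim\eta$. Lemma 3.1 bounds the error by a constant times $\Omega^{-\alpha}+\Omega^{1/2}\eta=2\eta^{\alpha/s}$. ∎

For integer $\alpha$, differences at all scales gain a logarithm.

**Proposition 3.4.** *Let $\alpha\in\mathbb N$ and $K\ge\alpha$. If $f_1,f_2\in\mathcal X_\alpha$ have the same noise-free data, then*
$$\|f_1-f_2\|_{L^2}\lesssim\big(T+\lambda_\alpha(T)/\lambda\big)^{\alpha/(2s)} .$$

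*Proof.* The cell averages $p$ of $f=f_1-f_2$ lie in $2\lambda\mathbb Z$. Hence so does $G_m=\Delta^\alpha p_m$, which is supported on at most $3K$ consecutive indices. For $1\le r\le K$, the triangle inequality over $\lceil3K/r\rceil\le4K/r$ shifts gives
$$\|G_m-G_m[\cdot-r]\|_{\ell^2}^2\ge2\lambda\|G_m-G_m[\cdot-r]\|_{\ell^1}\ge\lambda rT\|G_m\|_{\ell^1}.$$
On the other hand,
$$T\|G_m-G_m[\cdot-r]\|_{\ell^2}^2\lesssim\int\min(1,rT|\omega|)^2\min(1,T|\omega|)^{2\alpha}|\hat f(\omega\boldsymbol\theta_m)|^2d\omega .$$
Multiply by $r^{-2}$ and sum over $r$, using $\sum_rr^{-2}\min(1,rx)^2\lesssim\min(1,x)$. By (2.2) with $\sigma=s$,
$$\lambda T^2\log K\cdot\operatorname{av}_m\|G_m\|_{\ell^1}\lesssim T^{2\alpha+1}.$$
Since $\|p_m\|_\infty\le(2K)^{\alpha-1}\|G_m\|_{\ell^1}$ and $|p|\le2$, we obtain $\|p\|_D^2\lesssim\lambda_\alpha(T)/\lambda$.

Put $\eta^2=T+\lambda_\alpha(T)/\lambda$. The claim is trivial if $\eta>1$. Otherwise $\|\mathcal Rf\|_D\lesssim\eta$ by (2.3), and we apply Lemma 3.1 with $q=0$ and $\Omega=\eta^{-1/s}$. ∎

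*Proof of Theorem 1.1.* Suppose $\lambda/\lambda_\alpha(T)\to\infty$. For $\alpha\notin\mathbb N$ apply Theorem 3.3. For $\alpha\in\mathbb N$ return any element of $\mathcal X_\alpha$ that matches the data, and apply Proposition 3.4. Conversely, if $\lambda\le L\lambda_\alpha(T)$ along a subsequence, Theorem 2.3 gives $E_\alpha\ge c_L/2$ eventually along it. ∎

### 3.3 Recovery from Noisy Samples

At low smoothness no pointwise bound on the noise is needed, so outliers are allowed.

**Theorem 3.5.** *Let $0<\alpha\le\frac12$, $f\in\mathcal X_\alpha$ and $\|e\|_D\le\delta$. Algorithm 1 with $N=1$ and $\Omega=1/T$ satisfies*
$$\|\mathcal B_\Omega q-f\|_{L^2}\lesssim\big(T^\alpha+\delta T^{-1/2}\big)\sqrt{\lambda^{-1}\log(1/T)} .$$

*Proof.* Replacing $e$ by $\mathscr M_\lambda(e)$ changes no data, so we may assume $|e|\le\lambda$. Apply Lemma 3.2(i) and (iii) with $x'=p+e$ and $x''=0$. With (2.3), this gives
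$$[z]_\Omega^2\lesssim\frac{T^{2s}+\delta^2}{\lambda T}\log(1/T).$$
Moreover $[e+p-\mathcal Rf]_\Omega^2\lesssim(T^{2s}+\delta^2)/T$. Now use Lemma 3.1. ∎

Random noise can first be averaged on the circle, as in [11]. The resulting rate is the classical one for unfolded tomography [17].

**Theorem 3.6.** *Let $\alpha>0$ and $\lambda$ be fixed. Let the $e_m[k]$ be independent copies of a symmetric random variable $e_0$ with $\mu=\mathbb E\cos(\pi e_0/\lambda)>0$. Let $K$ be a large power of two and $M=3K$, so that there are $n=6K^2$ samples. Algorithm 1 applied to local circular means gives an estimator $\tilde f$ with*
$$\sup_{f\in\mathcal X_\alpha}\mathbb E\|\tilde f-f\|_{L^2}^2\lesssim n^{-2\alpha/(2\alpha+3)} .$$
*The hypothesis holds for centered Gaussian noise of any positive variance. In that case no estimator has a better rate, even from unfolded data. The constants depend on $\alpha$, $\lambda$ and the noise law.*

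*Proof.* Group the cells of each projection into blocks of $b\asymp\log K$ cells, with $b$ a power of two. Let $T'=bT$, and let $p'$ be the averages over the blocks. On each block form
$$Y=\frac1b\sum\mathrm e^{i\pi y/\lambda},\qquad X=\frac1b\sum\mathrm e^{i\pi e/\lambda},\qquad y'=\frac\lambda\pi\arg Y .$$
Let $\mathcal G$ be the event that $|X-\mu|\le\mu/4$ on every block. By Hoeffding's inequality, $\mathbb P(\mathcal G^c)\le K^{-10}$ if the constant in $b$ is large.

Put $\xi=\frac\lambda\pi\arg X$ when $|X-\mu|\le\mu/4$, and $\xi=0$ otherwise. These variables are independent and symmetric, with $|\xi|\le\lambda/8$ and $\mathbb E\xi^2\lesssim1/b$.

The difference $|Y-\mathrm e^{i\pi p'/\lambda}X|$ is at most $\pi/\lambda$ times the block mean of $|p-p'|$. On $\mathcal G$ we can therefore write
$$y'=\mathscr M_\lambda(p'+r+\xi),$$
where $|r|\le\lambda$ and $|r|$ is at most a constant times that block mean. By (2.3), $\|r\|_D\lesssim(T')^\sigma$ with $\sigma=\min(s,1)$.

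Run Algorithm 1 on $y'$ with $N=1$ and $\Omega=K^{1/(s+1)}$. On $\mathcal G$ the quantities $V_m$ are bounded as follows.

- If $\alpha\le\frac12$, Lemma 3.2(i) with $x''=\xi$ gives $\operatorname{av}_mV_m\lesssim(T')^{2\alpha}$.
- If $\alpha>\frac12$, Lemma 2.1 with $M=1$, applied to rotations of $f$, bounds every $\mathcal R_\theta f$ in $H^\alpha(\mathbb R)$. The projections are then uniformly Hölder continuous. So $\Delta p'$ and $r$ tend to zero uniformly, and $V_m=0$ for large $K$.

Since $\sigma>s/(s+1)$, Lemmas 3.1 and 3.2(iii) give, on $\mathcal G$,
$$\|\mathcal B_\Omega(q-\xi)-f\|_{L^2}^2\lesssim\Omega^{-2\alpha}+\Omega(T')^{2\sigma}+\log(2\Omega)\operatorname{av}_mV_m\lesssim\Omega^{-2\alpha}.$$
By independence, $\mathbb E|\hat\xi_m(\omega)|^2\lesssim T'/b=T$. The angles contribute independent centered terms to $\mathcal B_\Omega\xi$, so
$$\mathbb E\|\mathcal B_\Omega\xi\|_{L^2}^2\lesssim\Omega^3T/M\lesssim\Omega^{-2\alpha}.$$
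Off $\mathcal G$ the squared error is $O(\Omega)$, since $|q|\le2$. As $\Omega\asymp n^{1/(2\alpha+3)}$, this proves the upper bound.

For the lower bound let $\beta=n^{-1/(2\alpha+3)}$. Place $\asymp\beta^{-2}$ disjoint smooth bumps $\pm c\beta^\alpha\psi((x-x_j)/\beta)$ in $B$. For small $c$ all their signed sums lie in $\mathcal X_\alpha$, by interpolation between integer Sobolev norms. Changing one sign moves the law of the unfolded Gaussian data by Kullback–Leibler divergence $O(c^2n\beta^{2\alpha+3})\le1$.

Assouad's lemma [18, Theorem 2.12] states that, under this condition, every estimator misses a fixed fraction of the signs in worst-case expectation. Each miss costs $\gtrsim\beta^{2\alpha+2}$ in squared error, so the risk is $\gtrsim\beta^{2\alpha}$. Folded data are a function of the unfolded data. ∎

## 4. Tightness of the Stability Guarantees

The modulus of stability of the MRT is
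$$S_\alpha(\delta,\lambda)=\sup\big\{\|f-g\|_{L^2}:\ f,g\in\mathcal X_\alpha,\ \|\mathscr M_\lambda(\mathcal Rf-\mathcal Rg)\|_{L^2([0,\pi)\times\mathbb R)}\le\delta\big\}.$$
Without folding, the corresponding modulus has order $\delta^{\alpha/s}=\delta^{2\alpha/(2\alpha+1)}$ [15].

### 4.1 The Price of Folding at Low Smoothness

**Theorem 4.1.** *Let $0<\alpha<\frac12$ and $0<\kappa<4\alpha/(2\alpha+1)$. For all sufficiently small $\delta$ and all $\delta^\kappa\le\lambda\le\frac12$,*
$$S_\alpha(\delta,\lambda)\asymp\delta^{\frac{2\alpha}{2\alpha+1}}\sqrt{\frac{\log(1/\delta)}\lambda},\tag{4.1}$$
*with constants depending only on $\alpha$ and $\kappa$. For $K=\lceil\delta^{-1/s}\rceil$, this is also the order of the minimax error for the data (1.1) with $\|e\|_D\le\delta$, and Algorithm 1 attains it.*

The range of $\kappa$ is maximal, since at $\lambda=\delta^{4\alpha/(2\alpha+1)}$ the right side of (4.1) is unbounded.

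The logarithm reflects the $H^{1/2}$-energy of a jump, as in [19]. The difficulty in the lower bound is that the jumps must be confined to few angles and yet lie in the range of $\mathcal R$ up to a negligible error.

*Proof.* **Upper bound.** Take $K=\lceil\delta^{-1/s}\rceil$, so that $T^s\le\delta$. Theorem 3.5 gives the claimed error for Algorithm 1.

To pass to $S_\alpha$, let $g=f_1-f_2$ with $f_1,f_2\in\mathcal X_\alpha$. The cell averages $p$ of $g$ satisfy $|\mathscr M_\lambda(p)|\le|\mathscr M_\lambda(\mathcal Rg)|+|\mathcal Rg-p|$ pointwise. Average over rotations and use (2.3). After a suitable common rotation of $f_1$ and $f_2$,
$$\|\mathscr M_\lambda(p)\|_D\lesssim\|\mathscr M_\lambda(\mathcal Rg)\|_{L^2}+T^s\|g\|_\alpha.\tag{4.2}$$
If $\|\mathscr M_\lambda(\mathcal Rg)\|_{L^2}\le\delta$, the exact data of $f_1$ are therefore data of $f_2$ with noise $O(\delta)$. Applying Theorem 3.5 to both images gives the upper bound in (4.1).

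**Lower bound, Step 1: a localized staircase.** For a small constant $c>0$ put
$$w=\delta^{1/s},\quad n=\Big\lfloor\frac1{2\lambda}\Big\rfloor,\quad\rho=w\lambda^{-1/(2\alpha)},\quad\ell=c\rho^{2\alpha},\quad\varepsilon=\sqrt{\rho/\ell},\quad\tau=\varepsilon\ell .$$
Then $\frac14\le\lambda n\le\frac12$ and $\varepsilon\tau=\rho$. Also $\rho\le\delta^{1/s-\kappa/(2\alpha)}$, where the exponent is positive, and $\varepsilon^2=\rho^{1-2\alpha}/c$. Hence there is $\nu=\nu(\alpha,\kappa)>0$ such that, for small $\delta$,
$$w\le\rho\le\tau\le\varepsilon\le\delta^\nu .$$
Fix an integer $J\ge4$ with $\nu J\ge2+3/s$, so that $\varepsilon^Jw^{-3}\le\delta^2$. Constants below may depend on $J$ but not on $c$.

Let $h$ be the Prouhet–Thue–Morse step function on $[0,1)$, defined by
$$ix\,\hat h(x)=\big(1-\mathrm e^{-ix2^{-J}}\big)\prod_{j=1}^J\big(1-\mathrm e^{-ix2^{-j}}\big).$$
It takes the values $\pm1$ on $2^J$ equal subintervals. The staircase $Z(t)=\sum_{j=0}^{n-1}h(t-j\varepsilon/n)$ is integer-valued, bounded by $n$, and has $O(n)$ jumps. Set
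$$G(x)=x\hat Z(x)=x\hat h(x)\,D_n(\varepsilon x/n).$$
Since $x\hat h(x)$ is a trigonometric polynomial vanishing to order $J+1$ at zero,
$$|\lambda G^{(j)}(x)|\lesssim\min(1,|x|)^{J+1-j}\qquad(0\le j\le J+1).\tag{4.3}$$

Let $\varphi\ge0$ be smooth, even and supported in $[-1,1]$, with integral one, and let $\varphi_w=w^{-1}\varphi(\cdot/w)$. For $|\theta|<\ell$ put
$$\tau_\theta=\tau(1-\theta^2/\ell^2),\qquad v_\theta=\lambda\,\varphi_w*Z(\cdot/\tau_\theta),$$
and put $v_\theta=0$ for $\ell\le|\theta|\le\pi/2$. Define the real function $f_0$ by
$$\hat f_0(\omega\boldsymbol\theta)=\hat v_\theta(\omega),\qquad\text{where}\quad\hat v_\theta(\omega)=\lambda\omega^{-1}G(\tau_\theta\omega)\hat\varphi(w\omega)\ \text{ for }|\theta|<\ell .$$

We have $|v|\le\frac12$. Moreover $2v_\theta\in2\lambda\mathbb Z$ except within distance $w$ of a jump. Therefore
$$\|\mathscr M_\lambda(2v)\|_{L^2}^2\lesssim\lambda^2nw\ell\lesssim cw^{2s}=c\delta^2.\tag{4.4}$$

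**Step 2: norms of $f_0$.** In (2.1), the frequencies $|\omega|\le1$ contribute $O(\ell)=O(c)$. For fixed $|\theta|<\ell$, the other frequencies contribute at most a constant times
$$\lambda^2\int|\omega|^{2\alpha-1}\frac{|D_n(\varepsilon\tau_\theta\omega/n)|^2}{(1+w|\omega|)^4}\,d\omega\lesssim\lambda^2n^2(\varepsilon\tau_\theta)^{-2\alpha}+\lambda^2nw^{-2\alpha}\lesssim\frac{\rho^{-2\alpha}}{(1-\theta^2/\ell^2)^{2\alpha}},$$
by (2.4). Since $2\alpha<1$, integration in $\theta$ gives
$$\|f_0\|_\alpha^2\lesssim c.\tag{4.5}$$

Now let $|\theta|\le\ell/2$ and $1\le x=\tau_\theta\omega\le1/(2\varepsilon)$. Then $|D_n(\varepsilon x/n)|\ge n/2$ and $\hat\varphi(w\omega)\ge\frac12$. Because $|x\hat h(x)|^2$ is periodic with positive mean,
$$\|f_0\|_{L^2}^2\gtrsim\ell\int_1^{1/(2\varepsilon)}|x\hat h(x)|^2\frac{dx}x\gtrsim\ell\log\frac1\varepsilon\gtrsim c\,\frac{\delta^{2\alpha/s}}\lambda\log\frac1\delta.\tag{4.6}$$

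**Step 3: $f_0$ is almost supported in $B$.** On the cone $C=\{\omega\boldsymbol\theta:\omega>0,\ |\theta|<\ell\}$ we have
$$\hat f_0(\xi)=|\xi|^{-1}\,\lambda G(\Theta(\xi))\,\hat\varphi(w|\xi|),\qquad\Theta(\xi)=|\xi|\tau_\theta .$$
On $-C$ the values are the complex conjugates, and elsewhere $\hat f_0=0$.

On $C$ we have $|\partial^\beta\Theta|\lesssim\tau|\xi|(\ell|\xi|)^{-|\beta|}$. Apply the chain rule and (4.3), separately for $\tau|\xi|\ge1$ and $\tau|\xi|<1$. As $\tau/\ell=\varepsilon$, this gives
$$|\partial^\beta(\lambda G\circ\Theta)|\lesssim\varepsilon^{|\beta|}\min(1,\tau|\xi|)^{J+1-|\beta|}\qquad(|\beta|\le J).$$
These derivatives tend to zero on the two boundary rays of $C$, because $G^{(j)}(0)=0$ for $j\le J$.

If $j$ derivatives fall on the factor $|\xi|^{-1}$, use $|\xi|^{-1-j}\min(1,\tau|\xi|)^{1+j}\le\tau^{1+j}\le\varepsilon^j$. Each derivative of $\hat\varphi(w|\xi|)$ produces a factor $w\le\varepsilon$. Thus $\hat f_0\in W^{J,\infty}(\mathbb R^2)$, with
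$$|\partial^\beta\hat f_0(\xi)|\lesssim\varepsilon^{|\beta|}(1+w|\xi|)^{-4}\qquad(|\beta|\le J).$$
Fourier inversion now gives
$$|f_0(x)|+|\nabla f_0(x)|\lesssim\varepsilon^Jw^{-3}|x|^{-J}\le\delta^2|x|^{-J}.$$
Since $f_0$ is also bounded, it is integrable, and $\mathcal Rf_0=v$.

Let $f=\chi f_0$, where $\chi$ is a smooth cutoff supported in $B$ and equal to one for $|x|\le\frac12$. Then
$$\|f-f_0\|_{H^1}+\|\mathcal Rf-v\|_\infty+\|\mathcal Rf-v\|_{L^2}\lesssim\delta^2 .$$

**Step 4: conclusion.** Choose $c$ small, and then $\delta$ small. By (4.4) and (4.5), $\pm f\in\mathcal X_\alpha$ and $\|\mathscr M_\lambda(2\mathcal Rf)\|_{L^2}\le\delta$. So (4.6) gives the lower bound in (4.1).

Finally, by (4.2), a rotation of $f$ and its negative produce the same samples with noise of norm $O(\sqrt c\,\delta+\delta^2)\le\delta$. This gives the minimax lower bound for (1.1). ∎

### 4.2 Stability at Higher Smoothness

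**Theorem 4.2.** *Let $\alpha\ge\frac12$ and $\eta>0$. For sufficiently small $\delta$ and $\delta\le\lambda\le\frac12$,*
$$\delta^{\alpha/s}+\delta^\eta(\delta/\lambda)^\alpha\lesssim S_\alpha(\delta,\lambda)\lesssim\delta^{\alpha/s}+(\delta/\lambda)^\alpha,$$
*where the lower constant may depend on $\eta$. In particular, folding does not change the order of the modulus when $\lambda\ge\delta^{1-1/s}$.*

*Proof.* **Upper bound.** We use the Modica–Mortola device [20]. Let $g$ be the difference of an admissible pair, $u=\mathcal Rg$ and $X=\|u\|_{L^2}$.

Let $Q(x)$ be the nearest point of $2\lambda\mathbb Z$ when $|\mathscr M_\lambda(x)|\le\lambda/2$, extended affinely, with slope two, across the gaps. Then $|x-Q(x)|\le|\mathscr M_\lambda(x)|$. The set where $|\mathscr M_\lambda(u)|\ge\lambda/2$ has measure $O(\delta^2/\lambda^2)$, and $Q(u)$ vanishes for $|t|\ge1$. The Sobolev inequality $\|Q(u)\|_{L^2}\lesssim\|\nabla Q(u)\|_{L^1}$ on $\mathbb S^1\times\mathbb R$ therefore gives
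$$X\lesssim\delta+\frac\delta\lambda\|\nabla_{\theta,t}u\|_{L^2}.$$
Differentiating the Fourier slice identity, as in Lemma 2.1, gives $\|\nabla_{\theta,t}u\|_{L^2}\lesssim\|g\|_{1/2}$. By (2.1), $\|g\|_{-1/2}\lesssim X$. Interpolation with $\|g\|_\alpha\le2$ yields
$$\|g\|_{1/2}\lesssim X^{1-1/s},\qquad\|g\|_{L^2}\lesssim X^{\alpha/s}.$$
Hence $X\lesssim\delta+(\delta/\lambda)X^{1-1/s}$. This implies $X\lesssim\delta+(\delta/\lambda)^s$, and the upper bound follows.

**Lower bound.** We use pairs $\pm f$. Fix a nonzero $\psi\in C_c^\infty(-\frac12,\frac12)$ and a small $c>0$.

For $\tau=\delta^{1/s}$, the function $f=c\tau^\alpha\cos(x_1/\tau)\psi(x_1)\psi(x_2)$ lies in $\mathcal X_\alpha$. It has $\|f\|_{L^2}\asymp c\tau^\alpha$ and $\|\mathcal Rf\|_{L^2}\lesssim c\tau^s$, which gives the first term.

For the second term put $\ell=\delta/(4\lambda)$ and $\tau=\ell\delta^{\eta/\alpha}$, and take an integer $J\ge\alpha/\eta$. The function
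$$f=c\tau^{\alpha-1/2}\,\psi^{(J)}(x_1/\tau)\,\psi(x_2)$$
lies in $\mathcal X_\alpha$ and has $\|f\|_{L^2}\asymp c\tau^\alpha$. For $|\theta|\le\ell$, the projection $\mathcal R_\theta f$ is supported in $|t|\le\ell$. These angles thus contribute at most $2\ell\lambda=\delta/2$ to $\|\mathscr M_\lambda(2\mathcal Rf)\|_{L^2}$.

For $\ell<|\theta|\le\pi/2$, parametrize each line by $x_1$ and integrate by parts $J$ times. This gives $|\mathcal R_\theta f|\lesssim c(\tau/\ell)^{J+1}\le c\delta$. The pair $\pm f$ is therefore admissible, and $S_\alpha\gtrsim\tau^\alpha\asymp\delta^\eta(\delta/\lambda)^\alpha$. ∎

## 5. Conclusions and Looking Ahead

Modulo tomography needs neither band limitation nor continuity of the projections. Square integrability decides uniqueness, the threshold $\lambda_\alpha(T)$ decides recoverability from samples, and (4.1) gives the worst-case cost of folding at low smoothness. The following questions remain.

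**Theoretical Considerations**

- *Bounded images.* All upper bounds apply to images with $\|f\|_\infty\le\frac12$, whose projections are bounded by one. By Remark 2.5, the sampling threshold is unchanged for bounded images when $\alpha>\frac14$. We do not know it for $\alpha\le\frac14$, nor whether bounded images attain (4.1).
- *Higher smoothness.* Theorem 4.2 identifies the exponents but leaves a factor $\delta^\eta$ between the bounds when $\lambda<\delta^{1-1/s}$.

**Practical Considerations**

- *Algorithms.* Algorithm 1 reaches the sampling threshold for every non-integer $\alpha$. For integer $\alpha$, our guarantee for it misses the threshold by a logarithm, and the method that closes this gap is not shown to be efficient.
- *Experiments.* The results here are theoretical. The saturated recursion has not been tested on hardware data.
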